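\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{define}{\par\medskip\noindent{\bf Definition:}}{\par\medskip}
\newenvironment{note}{\par\medskip\noindent{\em Note:}}{\par\medskip}
\newenvironment{ex}[1]{\par\medskip\noindent{\bf Example #1:}}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}}{\hfill$\blacksquare$\par\medskip}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bb}{\mathfrak b}
\newcommand{\va}{\mathbf a}
\newcommand{\vc}{\mathbf c}
\newcommand{\vd}{\mathbf d}
\newcommand{\ve}{\mathbf e}
\newcommand{\vu}{\mathbf u}
\newcommand{\one}{\mathbf 1}
\newcommand{\NN}{\mathbb N}
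\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title{Initial ideals of Veronese subrings over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $I$ be a homogeneous ideal of a polynomial ring $S$ in $r$ variables, and
let $V_d(I)$ be the ideal of the $d^{th}$ Veronese subring of $S/I$. Eisenbud,
Reeves and Totaro proved that over an infinite field $V_d(I)$ has a Gr\"obner
basis of degree $\leq\max(2,\lceil\reg(I)/d\rceil)$. We extend their theorem
to all fields. For fixed $r$, the cost is a logarithmic term added to the
regularity and a logarithmic lower bound on $d$. Both disappear when the field
is large.

We also give an obstruction, valid in all coordinates and all orders, which
shows that the correction is needed. Over a fixed finite field and with
$r\geq4$ fixed, the least $d$ from which on all ideals of regularity $\leq m$
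have Veronese subrings with quadratic Gr\"obner bases is $m/2+\Theta(\log m)$.
For finite schemes in arbitrarily many variables it is exactly $m-1$.

The proof passes through a multigraded statement. Over an infinite field this
gives a sharp bound for Segre--Veronese subrings, with no stability hypothesis.
\end{abstract}

Notation: Let $k$ be any field and let $q\leq\infty$ be its number of
elements. We write $S=k[x_1,\ldots,x_r]$ and $\mm=(x_1,\ldots,x_r)$. The letter
$I$ denotes a nonzero proper homogeneous ideal of $S$, and $A=S/I$. For
$d\geq1$ let $T_d$ be the symmetric algebra of $S_d$ and let $V_d(I)$ be the
kernel of $T_d\to A$. Thus $T_d/V_d(I)$ is the Veronese subring
$A_{(d)}=\bigoplus_jA_{jd}$.

\begin{define}
For a homogeneous ideal $J$ of a polynomial ring, $\Delta(J)$ is the least $D$
such that, after some linear change of variables over $k$, some initial ideal
of $J$ is generated in degrees $\leq D$. We say that $J$ {\bf admits a
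quadratic initial ideal} if $\Delta(J)\leq2$. The {\bf regularity} $\reg(I)$ is
the least $m$ such that $H^i_\mm(A)_j=0$ whenever $i+j\geq m$.
\end{define}

\section{Introduction and main results}

A Gr\"obner basis of low degree is useful in computation, and a Gr\"obner basis
of quadrics shows that the quotient ring is Koszul. Eisenbud, Reeves and Totaro
\cite[Theorem 2]{ERT} proved that passing to a Veronese subring produces such
bases: if $k$ is infinite, then
\begin{equation}\label{ert}
\Delta(V_d(I))\leq\max(2,\lceil\reg(I)/d\rceil).
\end{equation}
Principal ideals show that this is sharp.

The proof of (\ref{ert}) uses generic coordinates, through the theorem of Bayer
and Stillman \cite{BS}, and these need not exist over a finite field. For that
case it is stated without proof in \cite[Section 3]{ERT} that $V_d(I)$ admits a
quadratic initial ideal when $d\geq r\lceil\Delta(I)/2\rceil$. Shibuta
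\cite{Sh} proved that $d\geq r(a+1)/2$ suffices, where $a$ is the largest
exponent in a minimal generator of an initial ideal of $I$. Both bounds carry a
factor $r$, and both depend on a Gr\"obner basis of $I$ over $k$. The degree of
every such basis can be as large as a constant times $\reg(I)^2$ (Example 1
below).

Our main result is a form of (\ref{ert}) that holds over every field.

\begin{thm}\label{main}
Let $n=\dim A$, let $e$ be a positive integer, and put
$$\rho=\reg(I)+2(n+1)(e-1).$$
Suppose that $q^e\geq n\dim_kA_\rho$. Then for every $d\geq e$,
$$\Delta(V_d(I))\leq\max(2,\lceil\rho/d\rceil).$$
In particular, $V_d(I)$ admits a quadratic initial ideal for every
$d\geq\rho/2$.
\end{thm}

If $k$ is infinite, or merely $q\geq n\dim_kA_{\reg(I)}$, we may take $e=1$ and
we recover (\ref{ert}). For fixed finite $q$ and fixed $r$ we may take
$e=(r-1)\log_q\reg(I)+O(1)$.

One would like to dispense with the correction and have (\ref{ert}) itself over
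all fields. This is false, and the logarithm is the true order of magnitude.

\begin{thm}\label{lower}
Let $k$ be finite. For every sufficiently large $d$ there is a finite subscheme
of $\mathbb P^3_k$ whose saturated ideal $I$ satisfies
$$\reg(I)\leq2d-\tfrac1{10}\log_qd,$$
and such that $V_d(I)$ admits no quadratic initial ideal.
\end{thm}

To compare the two theorems, let $\tau_r(m)$ be the least positive integer such
that $V_d(I)$ admits a quadratic initial ideal for all $d\geq\tau_r(m)$ and all
$I\subset S$ with $\reg(I)\leq m$. Over an infinite field
$\tau_r(m)=\lceil m/2\rceil$.

\begin{cor}\label{threshold}
Let $k$ be finite and $r\geq4$. For all sufficiently large $m$,
$$\frac m2+\frac1{21}\log_qm\ \leq\ \tau_r(m)\ \leq\ \frac m2+r^2\log_qm.$$
\end{cor}

If the number of variables may grow, even the coefficient $1/2$ is lost. For
finite schemes we find the exact bound.

\begin{thm}\label{points}
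If $\dim A=1$ and $d\geq\reg(I)-1$, then $V_d(I)$ admits a quadratic initial
ideal. If $k$ is finite, then for any $d,D\geq1$ there is a saturated ideal
$I$, in sufficiently many variables, with $\dim A=1$, $\reg(I)\leq d+2$ and
$\Delta(V_d(I))>D$.
\end{thm}

To prove Theorem \ref{main} we replace generic linear forms by parameters of
higher degree. Effective systems of parameters over finite fields were
constructed by Bruce and Erman \cite{BE}. We need filter-regular ones, and we
obtain them as norms of linear forms. Parameters of a single degree $e$ reach
only those $d$ that are multiples of $e$. For the other $d$ we use two systems
at once, and this leads to a multigraded problem. Its solution extends
(\ref{ert}) in a second direction.

Let $P=k[x_{ij}\mid1\leq i\leq s,\ 1\leq j\leq r_i]$, graded by $\ZZ^s$ with
$x_{ij}$ of degree the $i^{th}$ unit vector $\varepsilon_i$. Write
$\one=(1,\ldots,1)$ and $|v|=\sum v_i$, and compare vectors componentwise. For
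$\vd\geq\one$ and a multihomogeneous ideal $J$, let $V_\vd(J)$ be the kernel of
the map from the symmetric algebra of $P_\vd$ to $P/J$.

\begin{define}
The ideal $J$ is {\bf linear at} $\vu\in\NN^s$ if
$J_{\geq\vu}=\bigoplus_{\va\geq\vu}J_\va$ has a free resolution whose $j^{th}$
term is a sum of modules $P(-\vu-w)$ with $w\in\NN^s$ and $|w|=j$.
\end{define}

For $s=1$ this means $u\geq\reg(J)$ \cite{EG}. In general it holds for all
large $\vu$, and Bruce, Cranton Heller and Sayrafi \cite{BCS} give explicit
such $\vu$ in terms of the multigraded Betti numbers of $J$.

\begin{thm}\label{segre}
If $k$ is infinite and $J$ is linear at $\vu$, then
$$\Delta(V_\vd(J))\leq\max(2,\lceil u_1/d_1\rceil,\ldots,\lceil u_s/d_s\rceil).$$
\end{thm}

A bound of this shape appears in \cite[Section 5]{ERT}, under the hypothesis
that $\ini(J)$ is stable in each set of variables and with $\vu$ bounding the
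degrees of its generators. Aramova, Crona and De Negri \cite{ACD} treat large
diagonals by means of bigeneric initial ideals; for the relation between the
degrees of those ideals and regularity see \cite{BBCT}. Criteria for the weaker
Koszul property are given in \cite{CHTV} and \cite{He}. In section
\ref{comments} we show that Theorem \ref{segre} is sharp, and that linearity at
$\vu$ cannot be weakened to $\vu$-regularity in the sense of Maclagan and Smith
\cite{MS}.

\section{Initial ideals for Segre--Veronese subrings}\label{multi}

An {\it index} is a vector $p$ with $1\leq p_i\leq r_i$ for all $i$. Put
$$x_p=x_{1p_1}\cdots x_{sp_s},\qquad Q_p=(x_{ij}\mid j<p_i),$$
and let $\bb$ be the ideal generated by all the $x_p$. An element of a
$P$-module is {\it torsion} if a power of $\bb$ kills it. In this section $H^i$
denotes local cohomology with support in $\bb$. It vanishes on torsion modules
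for $i\geq1$.

To a monomial $m$ of degree $\geq\one$ attach $s$ rows of integers. Row $i$
lists, in increasing order and with multiplicity, the $j$ for which $x_{ij}$
divides $m$. Let $\min(m)$ be the vector of first entries of the rows and
$\max(m)$ the vector of last entries. Order the monomials of degree $\vd$ first
by $|\min(m)|$, then by the sum of all entries, and then arbitrarily.

If $\deg m\geq\vd$, the {\it head} of $m$ is the divisor given by the first
$d_i$ entries of row $i$, for each $i$. The rows of any other divisor of degree
$\vd$ are entrywise at least as large. Thus the head is the least divisor of
$m$ of degree $\vd$.

Let $T$ be the polynomial ring on variables $z_m$, where $m$ runs over the
monomials of degree $\vd$, ordered as above. We use the reverse lexicographic
order on $T$. That is, we list the factors of two monomials of equal degree in
increasing order, and the smaller monomial is the one with the smaller factor
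at the first difference. Unlike the order in \cite{ERT}, this one does not
begin by comparing images in $P$.

For a monomial $m$ of degree $l\vd$, let $\sigma(m)$ be the least monomial of
$T$ that maps to $m$, and extend $\sigma$ linearly. One finds $\sigma(m)$ by
removing heads repeatedly, which is the factorization used in \cite{ERT}. Call
the monomials $\sigma(m)$ {\it standard}. A monomial $z_{m_1}\cdots z_{m_l}$
with $m_1\leq\cdots\leq m_l$ is standard exactly when
$\max(m_j)\leq\min(m_{j+1})$ for all $j$. Hence every nonstandard monomial has
a nonstandard quadratic divisor, and this divisor lies in the initial ideal of
the kernel of $T\to P$.

\begin{prop}\label{engine}
Let $P\to R$ be a map of $\ZZ^s$-graded $k$-algebras, with kernel $J$, which is
surjective in every degree $\geq0$. Let $D\geq1$, and assume:
\begin{enumerate}
\item[(a)] for every index $p$ and every $i$, multiplication by $x_{ip_i}$ on
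$R/Q_pR$ has torsion kernel;
\item[(b)] for every $\va=l\vd$ with $l\geq D$, and every $v\in\NN^s$,
$$H^0(R)_\va=0\qquad\mbox{and}\qquad H^{1+|v|}(R)_{\va-\one-v}=0.$$
\end{enumerate}
Then $\ini(V_\vd(J))$ is generated in degrees $\leq\max(2,D)$.
\end{prop}

We do not assume that $R$ is a finite $P$-module. The hypotheses of the
proposition are in force in the next two lemmas. For a monomial $m$ of degree
$\vd$, let $W_m$ be the ideal generated by the smaller monomials of degree
$\vd$.

\begin{lem}\label{colon}
Multiplication by $m$ induces a surjection
$$(R/Q_{\max(m)}R)(-\vd)\longrightarrow(W_m,m)R/W_mR$$
with torsion kernel. This requires only (a), and so holds for every
$\vd\geq\one$.
\end{lem}

\begin{pf}
For a monomial $u$, we have $um\in W_m$ exactly when $m$ is not the head of
$um$, that is, when $u\in Q_{\max(m)}$. So there is an exact sequence
\begin{equation}\label{seq}
0\to(P/Q_{\max(m)})(-\vd)\xrightarrow{\ m\ }P/W_m\to P/(W_m,m)\to0.
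\end{equation}
If $p_i<r_i$, then $P/Q_{p+\varepsilon_i}$ is the quotient of $P/Q_p$ by the
nonzerodivisor $x_{ip_i}$. Starting from $Q_\one=0$, hypothesis (a) and
induction show that $\Tor_1^P(R,P/Q_p)$ is torsion for every $p$.

For the largest $m$ the ideal $(W_m,m)$ contains a power of $\bb$. By
descending induction on $m$, using (\ref{seq}), the module
$\Tor_1^P(R,P/(W_m,m))$ is torsion for every $m$. Now tensor (\ref{seq}) with
$R$.
\end{pf}

\begin{lem}\label{sat}
Let $C=(x_p\mid\ |p|<c)$ for some integer $c$, and let $\va=l\vd$ with
$l\geq D$. Then $H^0(R/CR)_\va=0$.
\end{lem}

\begin{pf}
We first show by induction on $|p|$ that
\begin{equation}\label{vanish}
H^{1+|v|}(R/Q_pR)_{\va-\one-v}=0\qquad\mbox{for all }v\in\NN^s.
\end{equation}
For $p=\one$ this is (b). Put $M=R/Q_pR$ and $x=x_{ip_i}$. By (a), for $j\geq1$
there is an exact sequence
$$H^j(M)_\vc\to H^j(M/xM)_\vc\to H^{j+1}(M)_{\vc-\varepsilon_i}.$$
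This carries (\ref{vanish}) from $p$ to $p+\varepsilon_i$.

The generators of $C$ form an initial segment of the monomials of degree
$\one$. By Lemma \ref{colon} with $\vd=\one$, the module $CR$ has a finite
filtration whose factors are quotients of modules $(R/Q_pR)(-\one)$ by torsion
submodules. The case $v=0$ of (\ref{vanish}) gives $H^1(CR)_\va=0$. Since also
$H^0(R)_\va=0$, the lemma follows.
\end{pf}

\begin{pf}[Proof of Proposition \ref{engine}]
Put $V=V_\vd(J)$. Suppose that $\mu=z_{m_1}\cdots z_{m_l}$, with
$m_1\leq\cdots\leq m_l$ and $l>\max(2,D)$, is a minimal generator of $\ini(V)$.
Then $\mu$ is standard. We obtain a contradiction by showing that
$\mu'=z_{m_2}\cdots z_{m_l}$ lies in $\ini(V)$.

Choose a form in $V$ with initial term $\mu$. Replace each of its monomials by
the standard one with the same image in $P$. The result still lies in $V$ and
has initial term $\mu$. In each of its monomials the smallest factor is at most
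$z_{m_1}$. Its image in $P$ is therefore an element
$$m_1g+w\in J,\qquad\mbox{with }w\in W_{m_1}\mbox{ and }\ini(\sigma(g))=\mu'.$$
Let $p=\min(m_2)$, so that $p\geq\max(m_1)$. By Lemma \ref{colon} the class of
$g$ is torsion in $R/Q_{\max(m_1)}R$, and hence in $R/Q_pR$.

Delete from $g$ the terms that lie in $Q_p$. This changes neither its class in
$R/Q_pR$ nor $\ini(\sigma(g))$. Each remaining monomial $u$ has $\min(u)\geq p$.
Its head is at most $m_2$, so $|\min(u)|\leq|p|$. Thus $\min(u)=p$, and we may
write $g=x_pg'$. By (a), the class of $g'$ in $R/Q_pR$ is torsion too.

Let $C=(x_{p'}\mid\ |p'|<|p|)$. Since $x_pQ_p\subset C$, the class of $g$ in
$R/CR$ is torsion. Its degree is $\va=(l-1)\vd$, so it is zero by Lemma
\ref{sat}. As $P\to R$ is onto in degree $\va-\one$, there is $h\in C_\va$ with
$g-h\in J$. Every monomial $u$ of $h$ has $|\min(u)|<|p|$, so its head is
smaller than $m_2$ and $\sigma(u)<\mu'$. Hence $\sigma(g-h)\in V$ has initial
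term $\mu'$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{segre}]
We apply the proposition to $R=P/J$, with $D$ the right side of the asserted
inequality. Choose new variables one at a time. Each is to be an element of the
appropriate $P_{\varepsilon_i}$ that is independent of the earlier variables,
and that avoids every associated prime $\mathfrak p\not\supset\bb$ of every
quotient of $R$ by a set of earlier variables. No such prime contains
$P_{\varepsilon_i}$, and $k$ is infinite, so the choice is possible. Now any
set of variables is a regular sequence on $R_{\mathfrak p}$, for every prime
$\mathfrak p\not\supset\bb$ that contains the set and $J$. Regular sequences in
a Noetherian local ring may be permuted, so (a) holds.

By the K\"unneth formula, if $H^i(P)_\vc\neq0$ then there is a nonempty set
$\Gamma\subset\{1,\ldots,s\}$ with $c_j\leq-r_j$ for $j\in\Gamma$ and
$i=1+\sum_{j\in\Gamma}(r_j-1)$. It follows that for $v\in\NN^s$,
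\begin{equation}\label{kunneth}
H^{1+|v|}(P)_\vc=0\ \mbox{ if }\vc\geq-v,\qquad
H^{2+|v|}(P)_\vc=0\ \mbox{ if }\vc\geq-\one-v.
\end{equation}
Let $\va=l\vd$ with $l\geq D$, so that $\va\geq\vu$ and $\va\geq\one$. If $F_j$
is the $j^{th}$ term of the linear resolution of $J_{\geq\vu}$, then
(\ref{kunneth}) gives $H^{1+j}(F_j)_\va=0$ and
$H^{2+|v|+j}(F_j)_{\va-\one-v}=0$. Since $J/J_{\geq\vu}$ is torsion, we conclude
that
$$H^1(J)_\va=0\qquad\mbox{and}\qquad H^{2+|v|}(J)_{\va-\one-v}=0.$$
Moreover $H^0(P)=0$, and $H^{1+|v|}(P)_{\va-\one-v}=0$ by (\ref{kunneth}). The
sequence $0\to J\to P\to R\to0$ now gives (b).
\end{pf}

\section{Veronese subrings over an arbitrary field}

We return to $A=S/I$ and put $n=\dim A$. A sequence of forms is {\it
filter-regular} on $A$ if each has an annihilator of finite length in the
quotient of $A$ by its predecessors. A filter-regular sequence of length $n$ is
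a system of parameters. If a form $y$ of degree $j$ is filter-regular on $A$,
the long exact sequence of local cohomology gives
\begin{equation}\label{regup}
\reg(I,y)\leq\reg(I)+j-1.
\end{equation}

\begin{note}
The number $\max(2,\Delta(J))$ depends only on the graded algebra defined by
$J$. Indeed, the variables outside $\ini(J)$ give a minimal presentation of the
algebra, and the nonlinear elements of the reduced Gr\"obner basis of $J$ form
a Gr\"obner basis for that presentation. Conversely, in suitable coordinates
any presentation is a minimal one with extra variables sent to zero.
\end{note}

\begin{prop}\label{param}
Let $d=d_1e_1+\cdots+d_se_s$, where all $d_i,e_i$ are positive integers and
$e_s$ is the largest $e_i$. Let $y_{ij}\in S_{e_i}$ for $1\leq j\leq n$.
Suppose that for every $p\in\NN^s$ with $|p|\leq n$ the sequence
$$y_{11},\ldots,y_{1p_1},\ \ldots,\ y_{s1},\ldots,y_{sp_s}$$
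is filter-regular on $A$. Then
$\Delta(V_d(I))\leq\max(2,\lceil\rho'/d\rceil)$, where
$$\rho'=\reg(I)+e_1+\cdots+e_{s-1}+n(e_s-1).$$
\end{prop}

\begin{pf}
Let $\ve=(e_1,\ldots,e_s)$. For a graded $A$-module $M$ put
$M^*=\bigoplus_{\va\in\ZZ^s}M_{\va\cdot\ve}$, and let $R=A^*$. Define $P\to R$
by sending the variables $x_{i1},x_{i2},\ldots$ to $y_{i1},\ldots,y_{in}$
followed by all monomials of degree $e_i$. This map is onto in degrees $\geq0$.
If $J$ is its kernel and $\vd=(d_1,\ldots,d_s)$, then $V_\vd(J)$ defines
$A_{(d)}$. By the note it is enough to check the hypotheses of Proposition
\ref{engine} with $D=\lceil\rho'/d\rceil$.

The functor $M\mapsto M^*$ is exact, and $R/Q_pR=(A/Q_pA)^*$. The images of the
$x_p$ generate a power of $\mm A$, so the \v Cech complex gives
$H^i_\bb(M^*)=H^i_\mm(M)^*$.

Let $p$ be an index, and let $\mathfrak p\neq\mm A$ be a prime of $A$ containing
the images of all $x_{ij}$ with $j\leq p_i$. Then $|p|<n$, since otherwise these
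images include a system of parameters. By hypothesis they form a regular
sequence on $A_{\mathfrak p}$, and so they do in any order. This proves (a).

For (b), let $l\geq D$. Then $ld\geq\rho'\geq\reg(I)$, so $H^0_\mm(A)_{ld}=0$.
Let $v\in\NN^s$ and $i=1+|v|$. If $i>n$, then $H^i_\mm(A)=0$. If $i\leq n$, then
$$(l\vd-\one-v)\cdot\ve\ \geq\ \rho'-|\ve|-(i-1)e_s\ =\ \reg(I)+n(e_s-1)-ie_s
\ \geq\ \reg(I)-i,$$
and $H^i_\mm(A)$ vanishes in this degree.
\end{pf}

To find the parameters we must count associated primes. The next lemma is a
variant of bounds on arithmetic degree due to Bayer and Mumford \cite{BM} and
to Miyazaki and Vogel \cite{MV}.

\begin{lem}\label{ass}
If $\reg(I)\leq m$, then $A$ has at most $\dim_kA_m$ associated primes other
than $\mm$.
\end{lem}

\begin{pf}
Extending the field does not decrease the number of primes, so assume that $k$
is infinite. For a finitely generated graded module $M$, the module
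$\Ext_S^{r-i}(M,S)$ has dimension $\leq i$, and its $i$-dimensional components
are the $i$-dimensional associated primes of $M$. Let $a_i(M)$ be its
multiplicity in dimension $i$. We claim that
$\sum_{i\geq0}a_i(M)\leq\dim_kM_m$ whenever $M$ vanishes in degrees $<m$ and has
regularity $\leq m$. The lemma follows from the case $M=A_{\geq m}$.

The submodule $H^0_\mm(M)$ lies in $M_m$ and has length $a_0(M)$. Dividing by
it, we may assume that some linear form $x$ is a nonzerodivisor on $M$. Then
$M/xM$ satisfies the same hypotheses and agrees with $M$ in degree $m$. For
$E=\Ext_S^{r-i}(M,S)$, a shift of $E/xE$ embeds in $\Ext_S^{r-i+1}(M/xM,S)$.
Hence $a_i(M)\leq a_{i-1}(M/xM)$ for $i\geq1$, and the claim follows by
induction on $\dim M$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
If $e=1$, take $s=1$ and $e_1=1$. If $e\geq2$ and $d<2e$, take $s=1$ and
$e_1=d$. Otherwise take $s=2$ and $e_1=e$, and write $d=d_1e+e_2$ with
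$d_1\geq1$ and $e\leq e_2<2e$. In each case $e\leq e_i\leq2e-1$, and the number
$\rho'$ of Proposition \ref{param} is at most $\rho$.

It remains to choose the $y_{ij}$. We choose first the $y_{1j}$ and then the
$y_{2j}$. The form $y_{1j}$ must be filter-regular on
$A/(y_{11},\ldots,y_{1,j-1})$. The form $y_{2j}$ must be filter-regular on each
of
$$A/(y_{11},\ldots,y_{1p},y_{21},\ldots,y_{2,j-1}),\qquad0\leq p\leq n-j.$$
If $k$ is infinite, a power of a general linear form will do.

Suppose that $k$ is finite. Each step involves at most $n$ quotients of $A$,
and by (\ref{regup}) their ideals have regularity at most
$\reg(I)+(n-1)(2e-2)\leq\rho$. Let $K$ be the extension of $k$ of degree $e_i$.
By Lemma \ref{ass}, after tensoring with $K$ these quotients have altogether at
most $n\dim_kA_\rho\leq|K|$ nonmaximal associated primes. A vector space over
$K$ is not a union of $|K|$ proper subspaces, so some linear form $\ell$ over
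$K$ avoids all these primes. The set of primes is stable under the Galois
group, so every conjugate of $\ell$ avoids them too. The product of the $e_i$
conjugates of $\ell$ lies in $S_{e_i}$, and we take it for $y_{ij}$.

Finally, $d\geq\rho/2$ implies $d\geq e$, because $\rho\geq2e-1$.
\end{pf}

\section{An obstruction to having an initial ideal of low degree}

The obstruction in \cite[Section 6]{ERT} comes from the relations among the
smallest variables, which must have low rank. Veronese ideals contain many
quadrics of low rank, so we need a finer test. Ours concerns the zeros and the
factors of the smallest variable, viewed as a form of degree $d$.

\begin{define}
An {\bf arc of length $L$} is a vector $\gamma\in(k[t]/(\pi^L))^r$, where $\pi$
is irreducible and some coordinate of $\gamma$ is a unit. The {\bf order}
$\ord_\gamma f$ of a form $f$ is the largest $o\leq L$ such that $\pi^o$ divides
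$f(\gamma)$. The ideal of a finite nonempty set of arcs is the ideal generated
by the forms that vanish on all of them.
\end{define}

Let $I$ be such an ideal, and let $\OO$ be the product of the rings
$k[t]/(\pi^L)$ of the arcs. Then $I$ is saturated and each $A_j$ embeds in
$\OO$. So $A$ is Cohen--Macaulay of dimension one. If evaluation $S_m\to\OO$ is
onto, the Hilbert function of $A$ is constant from degree $m$ on, and therefore
\begin{equation}\label{regarc}
\reg(I)\leq m+1.
\end{equation}

\begin{prop}\label{obst}
Suppose that $r\geq2$ and $\dim A\leq1$. Suppose that $\ini(V_d(I))$ is
generated in degrees $\leq D$, for some variables and some monomial order on
$T_d$. Let $f_1\in S_d$ be the image of the smallest variable.
\begin{enumerate}
\item[(a)] If $I$ vanishes on an arc $\gamma$ of length $L$, then
$\ord_\gamma f_1=0$ or $\ord_\gamma f_1\geq L/D$.
\item[(b)] If $D=2$ and $y$ is an irreducible factor of $f_1$, then $I_{2d}$
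contains a nonzero form $f^2+yh$, where $f\in S_d$ may be zero.
\end{enumerate}
\end{prop}

\begin{pf}
Let $z_1<\cdots<z_N$ be the variables. Their images $f_1,\ldots,f_N$ form a
basis of $S_d$. In (a) put $o_j=\ord_\gamma f_j$, and assume that $o_1>0$. In
(b) let $o_j$ be the multiplicity of $y$ in $f_j$. In both cases $o_1>0$ and
some $o_j$ is zero.

Choose real weights $w_1<\cdots<w_N$ that induce the given order on the
monomials of degree $D$. We use the first edge of the Newton polygon of the
points $(o_j,w_j)$. Let
$$\lambda=\min\left\{\frac{w_j-w_1}{o_1-o_j}\ \Big|\ o_j<o_1\right\}>0,$$
and suppose that the minimum is attained at $j=a$. Then
$w_j+\lambda o_j\geq w_1+\lambda o_1$ for all $j$, with equality for $j=1$ and
$j=a$.

Since $\dim A_{(d)}\leq1$, the initial ideal contains a monomial in $z_1$ and
$z_a$ alone. By hypothesis it contains such a monomial $z_1^iz_a^{D-i}$ of
degree $D$. Take a form in $V_d(I)$ with this initial term. Its other monomials
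$z^\beta$ have smaller $w$-weight, and their $(w+\lambda o)$-weight is at least
as large. So they have larger $o$-weight. We obtain
$$F=f_1^if_a^{D-i}+\sum_\beta c_\beta f^\beta\in I,\qquad
\sum_j\beta_jo_j>\omega:=io_1+(D-i)o_a.$$

In (a), if $o_1<L/D$ then $\omega<L$. Then $\ord_\gamma F=\omega$, which
contradicts $F(\gamma)=0$. In (b), $F$ is nonzero and $y$ has multiplicity
$\omega$ in $F$. If $\omega>0$, then $F=yh$. If $\omega=0$, then $i=0$ and
$F=f_a^2+yh$.
\end{pf}

For the rest of this section $k$ is finite, unless we say otherwise. To prove
Theorem \ref{lower} we use (b) to exclude factors of $f_1$ of high degree, and
then (a) to exclude products of factors of low degree. The next lemma supplies
the arcs.

\begin{lem}\label{arcs}
Let $r=4$, $e\geq2$ and $b\geq e^3$. There is a finite set of arcs of length
$b^2$ with the following properties.
\begin{enumerate}
\item[(a)] Every nonzero form $y$ with $1\leq\deg y<e$ has order $<e^3$ on each
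arc, and positive order on at least one.
\item[(b)] We have $\dim_k\OO\leq q^eb^2$, and $S_m\to\OO$ is onto for all
$m>2(e+1)q^eb$.
\end{enumerate}
\end{lem}

\begin{pf}
Let $\Pi\in k[t]$ be the product of the monic irreducible polynomials of degree
$<e$. Then $\deg\Pi\leq q+\cdots+q^{e-1}<q^e$. Put
$$\gamma=(1,\ t,\ \Pi^e+\Pi^b,\ \Pi^{e^2}),\qquad
\gamma'=(t,\ 1,\ \Pi^e+\Pi^b,\ \Pi^{e^2}).$$
The arcs are $\gamma$ modulo $\pi^{b^2}$, for each irreducible factor $\pi$ of
$\Pi$, and $\gamma'$ modulo $t^{b^2}$. Thus
$\OO=k[t]/(\Pi^{b^2})\times k[t]/(t^{b^2})$, which has dimension $\leq q^eb^2$.

The arcs pass through all closed points of degree $<e$ of the line
$x_3=x_4=0$, and $y$ vanishes at one of these points. Modulo $\Pi^b$ we have
$$y(\gamma)\equiv\sum_{0\leq i,j<e}y_{ij}(t)\,\Pi^{ei+e^2j},$$
where the $y_{ij}$ have degree $<e$ and are not all zero. At each $\pi$ the
nonzero summands have distinct orders, all less than $e^3\leq b$. The same
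argument applies to $\gamma'$. This proves (a).

Put $m_0=(e+1)q^eb$. The polynomials $x_2^i(x_3-\Pi(x_2)^e)^j$ with
$i<b\deg\Pi$ and $j<b$ have degree $\leq m_0$. Their values on $\gamma$ are the
elements $t^i\Pi^{bj}$, which form a basis of the first factor of $\OO$.
Homogenizing with $x_1$, we see that $S_m$ maps onto the first factor for
$m\geq m_0$. Exchanging $x_1$ and $x_2$, it also maps onto the second factor.
Choose $g\in S_{m_0}$ with value $t^{m_0+1}$ in the first factor. Then
$x_2^{m_0+1}-x_1g$ is zero in the first factor and a unit in the second. Hence
$S_m\to\OO$ is onto for $m>2m_0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{lower}]
Let $r=4$. All estimates are for fixed $q$ and $d\to\infty$. Put
$$e=\lfloor\tfrac13\log_qd\rfloor,\qquad b=\lceil\sqrt{2de^3}\,\rceil,$$
and take the arcs of Lemma \ref{arcs}. For large $d$ we have $b\geq e^3$,
$\dim_k\OO\leq d^2$, and $S_m\to\OO$ is onto for all $m\geq d$.

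Write $\eta(j)=\dim_kS_j$, so that $\eta(j)=j^3/6+O(d^2)$ for $0\leq j\leq2d$.
We shall add one closed point, with residue field the extension $K$ of $k$ of
degree
$$\nu=\eta(2d)-\lfloor\tfrac34ed^2\rfloor.$$
It is chosen to avoid the zeros of three sets of forms.

The first set $\mathcal F$ consists of the nonzero forms $f^2+yh\in S_{2d}$,
where $y$ is nonzero of some degree $j$ with $e\leq j\leq d$. We may take $f$ in
a fixed complement of $yS_{d-j}$ in $S_d$. So a given $j$ contributes at most
$q^{\varphi(j)}$ forms, where
\begin{align*}
\varphi(j)&=\eta(j)+\eta(d)-\eta(d-j)+\eta(2d-j)\\
&=\tfrac16(8d^3-9d^2j+3dj^2+j^3)+O(d^2)\ \leq\ \eta(2d)-\tfrac56ed^2+O(d^2).
\end{align*}
Since $\frac56>\frac34$ and $e\to\infty$, we have $|\mathcal F|\leq q^\nu/(8d)$
for large $d$.

Put $\theta=\lceil\log_q(8d)\rceil$, and let $c$ be least with
$\eta(c)>\theta$. Then $c=O(e^{1/3})$ and $\eta(c)=O(e)$. The second set is
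$S_c\setminus\{0\}$. It too has at most $q^\nu/(8d)$ elements for large $d$.

Put $m=2d-\lfloor e/3\rfloor$. The kernel of $S_{m-c}\to\OO$ has dimension at
least
$$\eta(m-c)-d^2=\eta(2d)-(\tfrac23+o(1))ed^2\geq\nu.$$
Let $W$ be a subspace of this kernel of dimension $\nu-\theta$. The third set
is $W\setminus\{0\}$, and again it has at most $q^\nu/(8d)$ elements.

The product of all forms in the three sets has degree at most
$\frac34q^\nu<|K|$. So there is a point $\xi\in K^4$ at which none of them
vanishes. Regard $\xi$ as an arc of length one, and let $I$ be the ideal of
$\xi$ together with the earlier arcs.

Evaluation at $\xi$ is injective on $W$ and on $S_c$. We claim that the
products of elements of $W(\xi)$ and $S_c(\xi)$ span $K$ over $k$. Otherwise
some nonzero $\alpha\in K$ is orthogonal to all these products for the trace
form. Then $\alpha S_c(\xi)\subset W(\xi)^\perp$, which is impossible because
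these spaces have dimensions $\eta(c)>\theta$ and $\theta$. As $W$ maps to zero
in $\OO$, it follows that $S_m\to\OO\times K$ is onto. By (\ref{regarc}),
$$\reg(I)\leq2d-\lfloor e/3\rfloor+1\leq2d-\tfrac1{10}\log_qd$$
for large $d$.

Suppose that $V_d(I)$ admits a quadratic initial ideal, and let $f_1$ be as in
Proposition \ref{obst}. Since $I$ contains no element of $\mathcal F$, part (b)
shows that every irreducible factor of $f_1$ has degree $<e$. There are at most
$d$ factors. By Lemma \ref{arcs}(a), on one of the arcs of length $b^2$ we have
$0<\ord f_1<de^3\leq b^2/2$. This contradicts part (a) of the proposition.
\end{pf}

\begin{pf}[Proof of Corollary \ref{threshold}]
For the upper bound, note that $n\leq r-1$. Theorem \ref{main} applies to every
$I$ with $\reg(I)\leq m$ as soon as
$$q^e\geq r\binom{m+2r(e-1)+r-1}{r-1}.$$
This holds for some $e=(r-1)\log_qm+O(1)$, and then
$\tau_r(m)\leq\lceil m/2\rceil+r(e-1)$.

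For the lower bound take $d=\lfloor m/2+\frac1{21}\log_qm\rfloor$. For large $m$
the ideal of Theorem \ref{lower} has regularity $\leq m$. Adding the variables
$x_5,\ldots,x_r$ to both the ring and the ideal changes neither $A$ nor the
regularity. So $\tau_r(m)>d$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{points}]
First let $k$ be any field, $\dim A=1$ and $d\geq\reg(I)-1$. Then
$H^1_\mm(A)_d=0$, so $S_d$ maps onto the sections of the line bundle $\OO_X(d)$
on the finite scheme $X=\operatorname{Proj}A$. Hence some $y\in S_d$ vanishes
nowhere on $X$, and $y$ is filter-regular. Proposition \ref{param} applies with
$s=1$, $e_1=d$ and $\rho'=\reg(I)+d-1\leq2d$.

Now let $k$ be finite. Put $L=Dd^3+1$ and $\epsilon=q^{-d-d^4}$, and let
$$G=\lceil2\epsilon^{-1}(\ln q)\dim_kS_d\rceil=O(r^d),$$
where $d,D,q$ are fixed and $r$ is large. Let $\gamma$ be a uniformly random
vector in $(k[t]/(t^L))^r$, with orders defined as for arcs.

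\smallskip
{\it Claim 1. For every nonzero $f\in S_d$, the probability that
$0<\ord_\gamma f\leq d^3$ is at least $\epsilon$.}

By Warning's theorem \cite{Wa}, a polynomial of degree $d$ with a zero in $k^r$
has at least $q^{r-d}$ zeros. So $f(\gamma(0))=0$ with probability
$\geq q^{-d}$. Fix a monomial $x^\alpha$ of $f$, and let $U$ be its set of
variables. Condition on $\gamma(0)$ and on the coordinates of $\gamma$ outside
$U$, which we lift to $k[t]$. Then $f$ becomes a polynomial of degree $\leq d$
over $k[t]$ in the variables of $U$, and its coefficient of $x^\alpha$ is a
nonzero constant.

Interpolate this polynomial on the grid
$x_i\in\gamma_i(0)+\{t,t^2,\ldots,t^{d+1}\}$, $x_i\in U$. Each Lagrange
denominator is a product of at most $d^2$ factors of order $\leq d$. So the
value at some grid point has order $\leq d^3$. With conditional probability
$\geq q^{-d^4}$, the coordinates of $\gamma$ in $U$ agree with that point modulo
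$t^{d^3+1}$. This proves the claim.

\smallskip
{\it Claim 2. For large $r$, if $W\subset S_{d+1}$ has codimension $\leq GL$,
then evaluation at $\gamma$ maps $W$ onto $k[t]/(t^L)$ with probability at
least $1-\epsilon/2$.}

Choose $h$ with $q^L(1-2^{-d-1})^h\leq\epsilon/2$, and fix a monomial order on
$S$. At most $GL$ monomials of degree $d+1$ are not initial monomials of
elements of $W$. For large $r$ we have $\binom{r-h(d+1)}{d+1}>GL$. So we can
choose in turn $g_1,\ldots,g_h\in W$ with squarefree, pairwise coprime initial
monomials.

Let $\psi$ be a nonzero linear functional on $k[t]/(t^L)$. Then
$\psi(g_j(\gamma))$ is a polynomial in the $rL$ coefficients $\gamma_{il}$ of
$\gamma$. Use a monomial order in these coefficients that first compares images
under $\gamma_{il}\mapsto x_i$. The part of $\psi(g_j(\gamma))$ lying over the
initial monomial of $g_j$ is a nonzero multilinear form. So these $h$
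polynomials have squarefree, pairwise coprime initial monomials of degree
$d+1$.

Adjoin the equations $\gamma_{il}^q=\gamma_{il}$. The number of common zeros in
$k^{rL}$ is at most the number of monomials with all exponents $<q$ that are
divisible by none of the $h$ initial monomials. This number is
$$q^{rL}\bigl(1-(1-1/q)^{d+1}\bigr)^h\leq q^{rL}(1-2^{-d-1})^h.$$
Summing over the fewer than $q^L$ functionals $\psi$ proves the claim.

\smallskip
We now choose $G$ arcs in succession, keeping $S_{d+1}\to\OO$ surjective. At a
given step let $W$ be the kernel of this map. Let $\mathcal U$ be the set of
nonzero $f\in S_d$ that have order in $[1,d^3]$ on none of the arcs chosen so
far. By the two claims and averaging, some $\gamma$ maps $W$ onto $k[t]/(t^L)$
and removes at least a fraction $\epsilon/2$ of $\mathcal U$. Surjectivity
forces a coordinate of $\gamma$ to be a unit, so $\gamma$ is an arc.

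After $G$ steps $\mathcal U$ is empty, by the choice of $G$. The ideal $I$ of
these arcs has $\reg(I)\leq d+2$ by (\ref{regarc}). Every nonzero form of degree
$d$ has order strictly between $0$ and $L/D$ on one of the arcs. By Proposition
\ref{obst}(a), $\Delta(V_d(I))>D$.
\end{pf}

\section{Comments on the main theorems}\label{comments}

The hypothesis $d\geq e$ cannot be dropped from Theorem \ref{main}.

\begin{ex}{1}
Let $k$ be finite and fix $d\geq1$. Let $I$ be the ideal of the arcs of Lemma
\ref{arcs} with $e=d+1$. By (\ref{regarc}), $\reg(I)=O(b)$ as $b\to\infty$,
while Proposition \ref{obst}(a) gives $\Delta(V_d(I))>b^2/(d+1)^3$. So for fixed
$d$ there is no bound linear in the regularity, even in four variables. The
case $d=1$ shows that the inequality $\Delta(I)\leq\reg(I)$, which follows from
\cite{BS} over infinite fields, fails over every finite field.
\end{ex}

The bound in Theorem \ref{segre} is sharp. A principal ideal $J$ generated in
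degree $\vu$ is linear at $\vu$. The ideal $V_\vd(J)$ first differs from
$V_\vd(0)$ in degree $\max_i\lceil u_i/d_i\rceil$, so it has a minimal generator
of that degree.

It is natural to ask whether the weaker condition of $\vu$-regularity \cite{MS}
is enough in Theorem \ref{segre}. For a $\bb$-saturated ideal with sheaf
$\mathcal J$, this condition says that $H^i(\mathcal J(\vc))=0$ whenever
$i\geq1$ and $\vc\geq\vu-v$ for some $v\in\NN^s$ with $|v|=i$. The rank
obstruction of \cite[Section 6]{ERT} shows that it is not enough.

\begin{ex}{2}
Let $k$ be algebraically closed, and let $J$ be the ideal of $75$ general points
of $\mathbb P^4\times\mathbb P^4$. The spaces $P_{(1,2)}$ and $P_{(2,1)}$ have
dimension $75$, so the points impose independent conditions in these and all
larger degrees. Together with (\ref{kunneth}), this shows that $J$ is
$(2,2)$-regular.

Suppose that $V_{(1,1)}(J)$ had a quadratic initial ideal, with smallest
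variables $z_1<z_2$. It would contain one of $z_1^2,z_1z_2,z_2^2$. So the points
would lie on a nonzero quadric $\ell_1^2-\ell_2\ell_3$ in $\mathbb P^{24}$. No
such quadric contains the Segre variety, because nonzero bilinear forms are
squarefree and so can satisfy $f_1^2=f_2f_3$ only if they are proportional. Up
to scalars these quadrics form a family of dimension at most $74$. Hence none
of them passes through $75$ general points, a contradiction.
\end{ex}

Corollary \ref{threshold} gives the order of the correction term for $r\geq4$,
but not the best constant, and we have no matching lower bound for $r\leq3$.
Theorem \ref{points} shows that $\sup_r\tau_r(m)\geq m-1$ over every finite
field. We do not know the answer to the following question.

\smallskip
{\sl Over a finite field, is $\tau_r(m)$ bounded independently of $r$?}

\end{document}
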